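\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand\Vp{\varpi}
\newcommand\ep{\varepsilon}
\newcommand\oo{\mathfrak{o}}
\newcommand\p{\mathfrak{p}}
\newcommand\cf{\mathfrak{c}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sb{\mathbb{S}}
\newcommand\Mc{\mathcal{M}}
\newcommand\Xc{\mathcal{X}}
\newcommand\GL{\mathrm{GL}}
\newcommand\diag{\mathrm{diag}}
\newcommand\tr{\mathrm{tr}}
\newcommand\len{\mathrm{len}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Shalika newforms and pairs of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a supercuspidal representation of $\GL_{2m}$ over a $p$-adic field, having a Shalika model with respect to a character $\chi$.
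A theorem of Okazaki says that the Shalika newform of $\pi$ is nonzero at the identity when $\chi$ is unramified, and that its support in the mirabolic subgroup is one explicit double coset when $\chi$ is ramified.
We give a short proof.
We regard the newform as a function of two lattices, and obtain both statements from the fact that it is killed by $2m-1$ Hecke operators.
Only finite sums occur in the argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Main results}\label{sec:main}
Let $F$ be a $p$-adic field with ring of integers $\oo$ and maximal ideal $\p = \Vp\oo$, and put $G_r = \GL_r(F)$, $K_r = \GL_r(\oo)$.
Let $P_r \subset G_r$ be the mirabolic subgroup, formed by the matrices with last row $(0,\ldots,0,1)$, and put $P_r(\oo) = P_r \cap K_r$.
Fix $n = 2m$, a character $\psi$ of $F$ with $\psi(\oo) = \{1\} \neq \psi(\p^{-1})$, and a quasi-character $\chi$ of $F^\times$ of conductor $e \ge 0$.
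We consider functions $J$ on $G_n$ satisfying
\begin{align}
J(sg) = \chi(\det A)\, \psi(\tr X)\, J(g), \qquad
s = \begin{bmatrix} 1_m & X \\ & 1_m \end{bmatrix}
\begin{bmatrix} A & \\ & A \end{bmatrix}. \label{eq:Sh}
\end{align}
The matrices $s$ make up the Shalika subgroup $S$.
Let $\pi$ be an irreducible generic representation of $G_n$, acting by right translation on a space $\Sb_\pi(\chi)$ of such functions.
Let $\cf_\pi$ be its conductor, and put
\begin{align*}
\Gamma = \{k \in K_n \mid (k_{n,1}, \ldots, k_{n,n}) \equiv (0,\ldots,0,1) \bmod \p^{\cf_\pi}\}.
\end{align*}
The $\Gamma$-fixed vectors of $\Sb_\pi(\chi)$ form a line (\cite{JPSS}; see also \cite{J}, \cite{Ma}).
A generator $J^{new}$ of this line is a \emph{Shalika newform}.
Our purpose is a short proof of the following result, which is Theorem 1.1 of Okazaki \cite{O}.

\begin{thm}\label{thm:main}
Suppose that $\pi$ is supercuspidal.
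\begin{enumerate}[i)]
\item If $e = 0$, then $J^{new}$ is nonzero at every point of $(S \cap P_n)P_n(\oo)$.
\item If $e > 0$, then the support of $J^{new}|_{P_n}$ is $(S \cap P_n)\, g_n\, P_n(\oo)$, where
\begin{align*}
g_n = \begin{bmatrix} \gamma & \\ & 1_m \end{bmatrix}, \qquad
\gamma = \begin{bmatrix}
\Vp^{e} & & & & 1 \\
& \Vp^{3e} & & & \Vp^{e} \\
& & \ddots & & \vdots \\
& & & \Vp^{(n-3)e} & \Vp^{(m-2)e} \\
& & & & \Vp^{(m-1)e}
\end{bmatrix} \in G_m.
\end{align*}
\end{enumerate}
\end{thm}

The proof in \cite{O} transports the Whittaker newform to the Shalika model.
It requires a multiplicity one theorem for representations of $P_n$, an integral transform in each direction between the two models, and an inductive evaluation of these transforms, which involves products of Gauss sums.
(The abstract of the journal version \cite{O2} describes the result as nonvanishing at a minimal point. We prove the full statement on the support.)
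For trivial $\chi$, part i) also follows from Jo's evaluation of the Jacquet--Shalika period at the Whittaker newform \cite[Theorem 1.2]{Jo}, which extends work that he attributes to Grobner and Matringe.
That route too relies on multiplicity one over $P_n$, and on the formula of Matringe \cite{Ma} and Miyauchi \cite{Mi} for the Whittaker newform.

We work inside the Shalika model throughout, and need none of these tools.
Besides the uniqueness of the newform, we use only the following classical properties of an irreducible supercuspidal $\pi$ (see \cite{G-K}, \cite{B-Z}).
\begin{enumerate}[(a)]
\item The restriction of $\pi$ to $P_n$ is irreducible.
\item The matrix coefficients of $\pi$ have compact support modulo the center.
\item $\pi$ has no nonzero $K_n$-fixed vector, that is, $\cf_\pi > 0$.
\end{enumerate}
By (a), $J^{new}|_{P_n}$ is nonzero somewhere, so no value of it has to be computed; it is enough to prove vanishing statements.
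These come from Hecke operators, which kill $J^{new}$ by (b).
The main observation is that, for ramified $\chi$, the resulting relations have the same shape as Shintani's recursion for spherical Whittaker functions, with $g_n$ in the role of the identity.

The method of solving such a recursion is due to Shintani \cite{Sh}.
Miyauchi \cite{Mi} applied it to Whittaker newforms, using the operators of Kondo and Yasuda \cite{K-Y}, and \cite{O} also uses these operators on the Whittaker side.
Our normal form for pairs of lattices is a version of a known classification of orbits (cf. \cite{F-G-T}), and the induction for unramified $\chi$ is in the spirit of the uniqueness proof for Shintani functions by Murase and Sugano \cite{M-S}.
The proof of Theorem \ref{thm:main} quotes no result from these papers.

In sec. \ref{sec:pre}, we turn $J^{new}|_{P_n}$ into a function on pairs of lattices.
Sec. \ref{sec:HO} gives the Hecke relations for this function.
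Part ii) of the theorem is proved in sec. \ref{sec:ram}, and part i) in sec. \ref{sec:unr}.

{\bf Notation:}
We write $o(x)$ and $|x|$ for the valuation and the absolute value of $x \in F$, and $\len$ for the length of an $\oo$-module.
Lattices have full rank.
The standard basis of the column space $F^m$ is $v_1, \ldots, v_m$, and $\ell: F^m \to F$ is the last coordinate, so that $P_m = \{A \in G_m \mid \ell \circ A = \ell\}$.
For $1 \le i \le n-1$, let $E_i$ be the set of $\ep \in \{0,1\}^n$ having exactly $i$ entries $1$ and satisfying $\ep_n = 0$.
Its largest element in the lexicographic order is $\omega_i = (1,\ldots,1,0,\ldots,0)$.

\section{Preparation}\label{sec:pre}
From now on $\pi$ is supercuspidal.
By a \emph{pair} we mean a couple $(L,M)$ of lattices in $F^m$ such that $\ell(M) = \oo$.
The group $P_m$ acts on the set of pairs.
Each pair can be written as $(g\oo^m, h\oo^m)$ with $g \in G_m$ and $h \in P_m$, which are unique modulo $K_m$ and $P_m(\oo)$, respectively.
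Since $P_n(\oo) \subset \Gamma$, we may define
\begin{align*}
\Phi(g\oo^m, h\oo^m) = J^{new}(\diag(g,h)).
\end{align*}
By (\ref{eq:Sh}),
\begin{align}
\Phi(AL, AM) = \chi(\det A)\, \Phi(L,M), \qquad A \in P_m. \label{eq:equiv}
\end{align}
By the Iwasawa decomposition, each $(S \cap P_n, P_n(\oo))$-double coset in $P_n$ contains some $\diag(g,h)$.
Pairs in the same $P_m$-orbit give the same double coset, and on a double coset $J^{new}$ vanishes everywhere or nowhere.
So the theorem is a statement about the orbits on which $\Phi$ is nonzero.

\begin{lem}\label{lem:basic}
The function $\Phi$ is not identically zero.
If $\Phi(L,M) \neq 0$, then $L \subset M$.
\end{lem}
\begin{proof}
The elements of $\Sb_\pi(\chi)$ vanishing on $P_n$ form a $P_n$-submodule.
It is proper, because every nonzero function has a right translate which is nonzero at $1_n$.
By (a) it is zero, and hence $\Phi \not\equiv 0$.
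Next, for an integral matrix $Y$ we have
\begin{align}
\begin{bmatrix} g & \\ & h \end{bmatrix}
\begin{bmatrix} 1_m & Y \\ & 1_m \end{bmatrix}
= \begin{bmatrix} 1_m & gYh^{-1} \\ & 1_m \end{bmatrix}
\begin{bmatrix} g & \\ & h \end{bmatrix}. \label{eq:Y}
\end{align}
Thus $\Phi(g\oo^m,h\oo^m) \neq 0$ forces $\psi(\tr(h^{-1}gY)) = 1$ for all integral $Y$, which means that $h^{-1}g$ is integral.
\end{proof}

Fix the basis
\begin{align*}
u_j = \sum_{k=j}^m \Vp^{(k-m)e} v_k \qquad (1 \le j \le m)
\end{align*}
of $F^m$, and note that $\ell(u_j) = 1$.
We write the entries of $\lambda \in \Z^n$ as
\begin{align*}
\lambda = (a_m, \ldots, a_1, b_1, \ldots, b_m),
\end{align*}
and call $\lambda$ \emph{standard} if $a_m \ge \cdots \ge a_1$ and $b_1 \ge \cdots \ge b_m = 0$.
For such $\lambda$, put
\begin{align*}
L_\lambda = \bigoplus_{j=1}^m \p^{a_j}u_j, \qquad M_\lambda = \bigoplus_{j=1}^m \p^{b_j}u_j, \qquad \phi(\lambda) = \Phi(L_\lambda,M_\lambda).
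\end{align*}

\begin{lem}\label{lem:normal}
Every $P_m$-orbit of pairs contains $(L_\lambda,M_\lambda)$ for a standard $\lambda$.
\end{lem}
\begin{proof}
Let $(L,M)$ be a pair.
There are integers $f_1 \le \cdots \le f_m$ and a basis $(w_j)$ of $M$ such that $(\Vp^{f_j}w_j)$ is a basis of $L$.
These bases form a compact set, so we can choose one maximizing $\sum_j |\ell(w_j)|$.
For $k \neq j$, adding $\Vp^{\max(0, f_k-f_j)}w_k$ to $w_j$ gives another such basis.
By maximality,
\begin{align*}
o(\ell(w_j)) \le o(\ell(w_k)) + \max(0, f_k - f_j).
\end{align*}
As some $\ell(w_k)$ is a unit, all $b_j := o(\ell(w_j))$ are finite, and their minimum is $0$.
Put $a_j = b_j + f_j$.
The inequality says that $b_j \le b_k$ for $k < j$, and $a_j \le a_k$ for $k > j$.
So these integers form a standard $\lambda$.
The linear map $u_j \mapsto w_j/\ell(w_j)$ preserves $\ell$, and carries $(L_\lambda,M_\lambda)$ to $(L,M)$.
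\end{proof}

Let $\lambda^\circ$ be the standard element given by
\begin{align}
a_j = (m+j-2)e, \qquad b_j = (m-j)e. \label{def:apex}
\end{align}
This is the one attached to $g_n$:
\begin{align}
(L_{\lambda^\circ}, M_{\lambda^\circ}) = (\gamma\oo^m, \oo^m). \label{eq:apex}
\end{align}
Indeed, the vectors $\Vp^{(m-j)e}u_j = \sum_{k \ge j}\Vp^{(k-j)e}v_k$ form a basis of $\oo^m$.
The lattice $L_{\lambda^\circ}$ has the basis $y_j = \sum_{k \ge j}\Vp^{(j+k-2)e}v_k$.
Here $y_1$ is the last column of $\gamma$, and $\Vp^e y_j - y_{j+1} = \Vp^{(2j-1)e}v_j$ is its $j$-th column for $j < m$.

\section{Hecke operators}\label{sec:HO}
For a pair $(L,M)$ and $1 \le i \le n-1$, let $\Xc_i(L,M)$ be the finite set of pairs $(L',M')$ such that
\begin{align*}
\Vp L \subset L' \subset L, \qquad \Vp M \subset M' \subset M, \qquad \len(L/L') + \len(M/M') = i.
\end{align*}
We shall use the echelon form in the following way: over any field, every subspace of a coordinate space is moved to a coordinate subspace by some upper unitriangular matrix, and also by some lower unitriangular matrix.

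\begin{prop}\label{prop:Hecke}
If $L \subset M$, then there are positive integers $w(L',M')$ such that
\begin{align*}
\sum_{(L',M') \in \Xc_i(L,M)} w(L',M')\, \Phi(L',M') = 0.
\end{align*}
\end{prop}
\begin{proof}
For $\ep \in \Z^n$, write $\Vp^\ep = \diag(\Vp^{\ep_1}, \ldots, \Vp^{\ep_n})$.
Let $\Mc_i$ be the set of $x \in K_n\Vp^{\omega_i}K_n$ whose last row is congruent to $(0,\ldots,0,1)$ modulo $\p^{\cf_\pi}$.
It is compact, and stable under $\Gamma$ on both sides.

We first choose representatives for $\Mc_i/\Gamma$.
Given $x \in \Mc_i$, replace the last row of $1_n$ by that of $x$.
By (c), this gives an element $k \in \Gamma$, and $xk^{-1}$ lies in $P_n$.
So assume $x \in P_n$.
The echelon form of $x\oo^n/\Vp\oo^n$ shows that $x \in z\Vp^\ep K_n$, where $z \in K_n$ is upper unitriangular and $\ep \in \{0,1\}^n$ has $i$ entries $1$.
Comparing last rows, we get $\ep_n = 0$.
Thus $z\Vp^\ep \in P_n$, and $x \in z\Vp^\ep P_n(\oo)$.
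Hence $\Mc_i/\Gamma$ has a finite system $R$ of representatives of the form
\begin{align}
x = \begin{bmatrix} 1_m & Y \\ & 1_m \end{bmatrix}
\begin{bmatrix} g' & \\ & h' \end{bmatrix}, \qquad Y \text{ integral}, \ g' \in G_m, \ h' \in P_m. \label{eq:rep}
\end{align}

The operator $T_i = \sum_{x \in R}\pi(x)$ preserves the line of $\Gamma$-fixed vectors, so $T_iJ^{new} = \alpha J^{new}$ with $\alpha \in \C$.
Take a smooth linear form $\xi$ with $\xi(J^{new}) = 1$.
For $r \ge 1$, the number $\alpha^r$ is a sum of terms $\xi(\pi(x)J^{new})$, where $x \in P_n$ is integral and $o(\det x) = ri$.
At such $x$, the function $o(\det x) - n\min_{j,k} o(x_{jk})$ takes the value $ri$.
This function on $G_n$ is continuous and invariant under the center, so by (b) it is bounded on the support of our matrix coefficient.
Taking $r$ large, we find $\alpha = 0$.

Now write $(L,M) = (g\oo^m,h\oo^m)$ with $h \in P_m$, and evaluate $T_iJ^{new} = 0$ at $\diag(g,h)$.
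Since $h^{-1}g$ is integral, (\ref{eq:Y}) shows that the representative (\ref{eq:rep}) contributes $\Phi(gg'\oo^m, hh'\oo^m)$, the value at an element of $\Xc_i(L,M)$.
This element depends only on $x\Gamma$, because $g'\oo^m$ is the intersection of $x\oo^n \subset F^m \oplus F^m$ with the first summand, and $h'\oo^m$ is its projection to the second.
Every element of $\Xc_i(L,M)$ occurs, since it can be written as $(gg'\oo^m,hh'\oo^m)$ with $\diag(g',h') \in \Mc_i \cap P_n$.
\end{proof}

\section{Ramified characters}\label{sec:ram}
In this section $e > 0$.
Put
\begin{align*}
\Z^n_+ = \{\nu \in \Z^n \mid \nu_1 \ge \cdots \ge \nu_n = 0\}.
\end{align*}
Consecutive entries of $\lambda^\circ$ differ by $e$, except for the two middle ones, which are equal.
Therefore $\lambda^\circ + \mu$ and $\lambda^\circ + \mu + \ep$ are standard for all $\mu \in \Z_+^n$ and $\ep \in E_i$.

\begin{prop}\label{prop:Shintani}
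\begin{enumerate}[i)]
\item If $\lambda$ is standard and $\phi(\lambda) \neq 0$, then $\lambda \in \lambda^\circ + \Z^n_+$.
\item If $\lambda \in \lambda^\circ + \Z^n_+$ and $1 \le i \le n-1$, then there are positive integers $w_\ep$ such that
\begin{align*}
\sum_{\ep \in E_i} w_\ep\, \phi(\lambda + \ep) = 0.
\end{align*}
\end{enumerate}
\end{prop}
\begin{proof}
For $j \neq k$ and $t \in \oo$ with $1-t \in \oo^\times$, let $A_{jk}(t)$ be the linear map
\begin{align*}
u_k \longmapsto (1-t)u_k + tu_j, \qquad u_l \longmapsto u_l \quad (l \neq k).
\end{align*}
It lies in $P_m$, and its determinant is $1-t$.
For standard $\lambda$, it stabilizes both $L_\lambda$ and $M_\lambda$ as soon as
\begin{align*}
o(t) \ge d_{jk} := \max(a_j - a_k,\, b_j - b_k) =
\begin{cases}
a_j - a_k & \text{if $j > k$,} \\
b_j - b_k & \text{if $j < k$.}
\end{cases}
\end{align*}

i) There is a $t \in \p^{e-1}$ such that $1-t \in \oo^\times$ and $\chi(1-t) \neq 1$.
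So (\ref{eq:equiv}) forces $d_{jk} \ge e$ for all $j \neq k$.
In particular, $a_{j+1} - a_j \ge e$ and $b_j - b_{j+1} \ge e$.
Moreover, $a_1 \ge b_1$ by Lemma \ref{lem:basic}.
These inequalities say that $\lambda - \lambda^\circ \in \Z^n_+$.

ii) Now all $d_{jk} \ge e \ge 1$.
Let $U$ be the group generated by the $A_{jk}(\Vp^{d_{jk}}x)$ with $x \in \oo$.
It stabilizes $L_\lambda$ and $M_\lambda$.
Its determinants lie in $1 + \p^e$, so it leaves $\Phi$ invariant.
Give $L_\lambda/\Vp L_\lambda$ and $M_\lambda/\Vp M_\lambda$ the bases $(\Vp^{a_l}u_l)$ and $(\Vp^{b_l}u_l)$.
If $j > k$, then $A_{jk}(\Vp^{d_{jk}}x)$ acts on the first space as the elementary matrix with $(j,k)$-entry $x$, and on the second space trivially.
If $j < k$, the same holds with the two spaces interchanged.
Hence $U$ acts on the two spaces through the full product
\begin{align*}
\{\text{lower unitriangular matrices}\} \times \{\text{upper unitriangular matrices}\}.
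\end{align*}
By the echelon form, $U$ moves any element of $\Xc_i(L_\lambda,M_\lambda)$ to a pair $(L',M')$ giving coordinate subspaces in both.
Since $\ell(M') = \oo$ and $b_l > 0$ for $l < m$, the lattice $M'$ must contain $u_m$.
Thus $(L',M') = (L_{\lambda+\ep},M_{\lambda+\ep})$ for some $\ep \in E_i$.
All these pairs belong to $\Xc_i(L_\lambda,M_\lambda)$, so the relation follows from Prop. \ref{prop:Hecke}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} ii)]
Suppose that $\phi(\lambda^\circ + \nu) \neq 0$ for some nonzero $\nu \in \Z_+^n$, and take the lexicographically smallest such $\nu$.
Let $i$ be the number of its nonzero entries, so that $\mu = \nu - \omega_i$ lies in $\Z^n_+$.
Apply Prop. \ref{prop:Shintani} ii) to $\lambda^\circ + \mu$.
For $\ep \in E_i$ other than $\omega_i$, the vector $\mu + \ep$ is nonzero and smaller than $\nu$.
So $\phi(\lambda^\circ + \mu + \ep) = 0$, by the choice of $\nu$ if $\mu + \ep \in \Z^n_+$, and by Prop. \ref{prop:Shintani} i) otherwise.
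The relation reduces to $\phi(\lambda^\circ + \nu) = 0$, a contradiction.

By Lemma \ref{lem:normal} and Prop. \ref{prop:Shintani} i), $\Phi$ therefore vanishes off the orbit of $(L_{\lambda^\circ},M_{\lambda^\circ})$.
It is nonzero on this orbit by Lemma \ref{lem:basic}.
By (\ref{eq:apex}), the corresponding double coset is that of $g_n$.
\end{proof}

\section{Unramified characters}\label{sec:unr}
In this section $e = 0$.
We show that the relations of Prop. \ref{prop:Hecke} are triangular for a suitable order on the orbits.

For two lattices $L,M$ in a vector space, take a basis $(w_j)$ of $M$ and integers $f_1 \le f_2 \le \cdots$ such that $(\Vp^{f_j}w_j)$ is a basis of $L$.
We call the $f_j$ the \emph{exponents} of $(L,M)$, and denote their sum by $d(L,M)$.
For $L' \subset L$ and $M' \subset M$,
\begin{align}
d(L',M') = d(L,M) + \len(L/L') - \len(M/M'). \label{eq:d}
\end{align}
No exponent decreases when $L$ shrinks or $M$ grows, because the number of $j$ with $f_j < x$ is the minimal number of generators of $L/(L \cap \Vp^xM)$.

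Let $H = \ker \ell$.
For a pair $(L,M)$, let $f_j$ be its exponents, and $f_j'$ those of $(L \cap H, M \cap H)$.
Define its \emph{type} by
\begin{align*}
c(L,M) = (f_1, f_1', f_2, \ldots, f_{m-1}', f_m) \in \Z^{n-1}.
\end{align*}

\begin{lem}\label{lem:type}
For standard $\lambda$,
\begin{align*}
c(L_\lambda,M_\lambda) = (a_1 - b_1,\ a_2 - b_1,\ a_2 - b_2,\ \ldots,\ a_m - b_{m-1},\ a_m - b_m).
\end{align*}
Two pairs lie in the same $P_m$-orbit if and only if they have the same type.
\end{lem}
\begin{proof}
A vector $\sum x_ju_j$ of $H$ equals $\sum_{j<m} t_j(u_j - u_{j+1})$ with $t_j = \sum_{k \le j}x_k = -\sum_{k>j}x_k$.
As $\lambda$ is standard, it follows that
\begin{align*}
L_\lambda \cap H = \bigoplus_{j<m} \p^{a_{j+1}}(u_j - u_{j+1}), \qquad
M_\lambda \cap H = \bigoplus_{j<m} \p^{b_j}(u_j - u_{j+1}).
\end{align*}
The sequence in the statement is weakly increasing, so it is the type.
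It determines $\lambda$, since $b_m = 0$.
The type is clearly constant on orbits, and Lemma \ref{lem:normal} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} i)]
Suppose that $J^{new}(1_n) = \Phi(\oo^m,\oo^m)$ is zero.
By Lemma \ref{lem:basic}, there are pairs at which $\Phi$ is nonzero, and their types have nonnegative entries.
Among them choose $(L_\lambda,M_\lambda)$, with $\lambda$ standard and of type $c$, for which
\begin{align}
(d(L_\lambda,M_\lambda),\ c_{n-1},\ c_{n-2},\ \ldots,\ c_1) \label{eq:order}
\end{align}
is lexicographically smallest.
Since $(\oo^m,\oo^m)$ has type $0$, we have $c \neq 0$.
Let $r$ be the first index with $c_r > 0$, and put
\begin{align*}
i = \begin{cases}
m-k & \text{if $r = 2k$,} \\
m+k & \text{if $r = 2k+1$.}
\end{cases}
\end{align*}
By Lemma \ref{lem:type}, we have $a_{k+1} > a_k$ in the first case, and $k = 0$ or $b_k > b_{k+1}$ in the second.
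So $\lambda - \omega_i$ is standard.
Let $(L,M)$ be its pair.
By the same lemma,
\begin{align}
c = c(L,M) + (\overbrace{0,\ldots,0}^{r-1},\overbrace{1,\ldots,1}^{n-r}). \label{eq:lead}
\end{align}
In particular $c(L,M)$ has nonnegative entries, so $L \subset M$.
Also $(L_\lambda,M_\lambda)$ belongs to $\Xc_i(L,M)$.

Take any $(L',M') \in \Xc_i(L,M)$ with $\Phi(L',M') \neq 0$.
We claim that $\Phi(L',M') = \phi(\lambda)$.
Put $s = \len(L/L')$.
Then $d(L',M') = d(L,M) + 2s - i$ by (\ref{eq:d}).
We have $s \le \min(i,m)$, and equality holds for $(L_\lambda,M_\lambda)$.
The minimality of (\ref{eq:order}) thus gives $s = \min(i,m)$ and $d(L',M') = d(L_\lambda,M_\lambda)$.
Put $\delta = c(L',M') - c(L,M)$.
By (\ref{eq:d}), the entries of $\delta$ in odd positions add up to $2s - i = m-k$.
For the even positions we apply (\ref{eq:d}) inside $H$.
\begin{itemize}
\item If $r = 2k$, then $M' = M$.
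From $\Vp L \subset L' \subset L$ we get $\delta \in \{0,1\}^{n-1}$.
The entries in even positions add up to $\len((L \cap H)/(L' \cap H)) \le m-k$.
\item If $r = 2k+1$, then $L' = \Vp L$.
From $\Vp M \subset M' \subset M$ we get $\delta \in \{0,1\}^{n-1}$.
Since $\ell(M') = \ell(M)$, we have $\len((M \cap H)/(M' \cap H)) = \len(M/M') = k$.
So the entries in even positions add up to $m-1-k$.
\end{itemize}
In both cases, $\delta$ consists of zeros and at most $n-r$ ones.
Comparing with (\ref{eq:lead}) and using the minimality of (\ref{eq:order}) again, we obtain $c(L',M') = c$.
By Lemma \ref{lem:type}, $(L',M') = (AL_\lambda,AM_\lambda)$ for some $A \in P_m$.
As $L'$ and $L_\lambda$ have the same index in $L$, $\det A$ is a unit.
Since $\chi$ is unramified, the claim follows from (\ref{eq:equiv}).

Now Prop. \ref{prop:Hecke} says that a positive multiple of $\phi(\lambda)$ is zero, a contradiction.
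Hence $J^{new}(1_n) \neq 0$, and $J^{new}$ vanishes nowhere on $(S \cap P_n)P_n(\oo)$.
\end{proof}

\begin{rem}
Supercuspidality served only to give $\cf_\pi > 0$, $T_iJ^{new} = 0$ and $J^{new}|_{P_n} \not\equiv 0$.
So the proof also covers the extension stated after Theorem 1.1 of \cite{O}.
There $\pi$ is generic with $L(s,\pi) = 1$, and the irreducible nondegenerate $P_n$-submodule of $\Sb_\pi(\chi)$ is assumed to contain a function which is nonzero at $1_n$.
Such a $\pi$ is ramified, and the eigenvalues of the $T_i$ vanish because they are, up to nonzero factors, nonconstant coefficients of the polynomial $L(s,\pi)^{-1}$ (see \cite{K-Y}).
Every nonzero $P_n$-submodule of $\pi$ contains the irreducible nondegenerate one (see \cite[\S 4]{B-Z2}), so the submodule of functions vanishing on $P_n$ is again zero.
\end{rem}

\end{document}
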